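# A short proof of the covering theorem for morphism and monomorphism categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A\to\mathcal B$ be a Galois covering of a finite-dimensional algebra with torsion-free group. Hafezi and Mahdavi proved that the morphism (or monomorphism) category of $\operatorname{mod}\mathcal A$ is locally bounded if and only if that of $\operatorname{mod}\mathcal B$ is of finite type. We deduce this, over any field, from two short lemmas that use only the Krull–Schmidt theorem. The proof needs neither almost split sequences nor any earlier covering theorem. We also give a direct proof of their application to selfinjective algebras.

## 1. Introduction

Let $k$ be a field. A $k$-category $R$ is *locally bounded* if its objects are pairwise non-isomorphic, have local endomorphism algebras, and satisfy
$$\sum_y\big(\dim R(x,y)+\dim R(y,x)\big)<\infty\quad\text{for every }x.$$
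An *$R$-module* is a contravariant linear functor from $R$ to vector spaces. The modules of finite total dimension form the category $\operatorname{mod}R$, and $\underline{\operatorname{mod}}\,R$ is its quotient by the maps factoring through projectives.

A Hom-finite Krull–Schmidt category is *of finite type* if it has finitely many indecomposables up to isomorphism. It is *locally bounded* if each indecomposable has nonzero maps to or from only finitely many of them.

We write $\mathrm H(\mathcal C)$ for the category whose objects are the morphisms of $\mathcal C$, and $\mathrm S(\mathcal C)$ for its full subcategory of monomorphisms. We write $\operatorname{fp}(\mathcal C)$ for the category of finitely presented contravariant functors on $\mathcal C$. Galois coverings are recalled in Section 2.

**Theorem A** (Hafezi–Mahdavi [HM, Theorems 1.1 and 6.5]). *Let $F:\mathcal A\to\mathcal B$ be a Galois covering of locally bounded categories with torsion-free group $G$, and suppose that $\mathcal B$ has finitely many objects.*

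1. *$\mathrm H(\operatorname{mod}\mathcal A)$ is locally bounded if and only if $\mathrm H(\operatorname{mod}\mathcal B)$ is of finite type.*
2. *$\mathrm S(\operatorname{mod}\mathcal A)$ is locally bounded if and only if $\mathrm S(\operatorname{mod}\mathcal B)$ is of finite type.*
3. *Suppose that $\operatorname{mod}\mathcal B$ is of finite type. Then the conditions in (1) are equivalent to $\operatorname{fp}(\operatorname{mod}\mathcal A)$ being locally bounded, and also to $\operatorname{fp}(\operatorname{mod}\mathcal B)$ being of finite type. The same holds for (2), with $\underline{\operatorname{mod}}$ in place of $\operatorname{mod}$ in these functor categories.*

In [HM] it is assumed throughout that $k$ is algebraically closed and that $\operatorname{mod}\mathcal B$ is connected and of finite type.

### Previous results

The model is Gabriel's theorem [G] that $\operatorname{mod}\mathcal A$ is locally bounded if and only if $\operatorname{mod}\mathcal B$ is of finite type. The proof in [HM] follows Gabriel's method. It constructs precoverings of morphism, stable and functor categories and shows, case by case, that almost split sequences are preserved. It then passes to Auslander–Reiten quivers and applies a criterion involving finite components. The precovering constructions were later unified in [HAK]. Related recent transfer results [Hi] also go through Auslander–Reiten components.

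A shorter derivation can be assembled from the literature. Pastuszak [P, Section 5] treats the functor categories by regarding $\operatorname{ind}\mathcal A\to\operatorname{ind}\mathcal B$ as a classical Galois covering. One can combine this and its stable analogue with the comparison functors of [AR] and [Haf]. That route invokes Gabriel's theorem twice.

Dowbor, Lenzing and Skowroński [DLS, DS1, DS2] proved that push-down is dense for locally support-finite categories, by splitting finite-dimensional summands off pulled-up modules. Their hypothesis concerns all modules, whereas in (2) we control only the monomorphisms.

### What is new

We prove the following statement directly. For a class $\mathcal X$ of modules, let $\operatorname{ind}_x\mathcal X$ be the set of isomorphism classes of indecomposable $X\in\mathcal X$ with $X(x)\ne0$. Write $\pi_*$ for push-down and $\pi^*$ for pull-up.

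**Theorem B.** *Let $\pi:R\to\bar R$ be a Galois covering with torsion-free group $G$. Let $\mathcal X\subseteq\operatorname{mod}R$ and $\mathcal Y\subseteq\operatorname{mod}\bar R$ be classes, closed under isomorphism, such that*

- *(a) $\pi_*X\in\mathcal Y$ for every $X\in\mathcal X$;*
- *(b) for every $M\in\mathcal Y$, all finite-dimensional submodules of $\pi^*M$ lie in $\mathcal X$.*

*Then, for each object $x$, push-down defines a map $\operatorname{ind}_x\mathcal X\to\operatorname{ind}_{\pi x}\mathcal Y$ with finite fibres. This map is onto if $\operatorname{ind}_x\mathcal X$ is finite. In particular, one of the two sets is finite if and only if the other is.*

Parts (1) and (2) of Theorem A are special cases, and so is Gabriel's theorem for torsion-free groups.

The splitting strategy is that of Dowbor, Lenzing and Skowroński, and Lemma 1 below is known [DS2, Section 2]. The new step is to truncate a pulled-up module by taking a *finitely generated submodule*, rather than by restricting it to a finite subcategory. A subobject of a monomorphism is a monomorphism, so this truncation stays in the class we control.

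Sections 2–4 prove Theorems A and B in full. Section 5 treats the application.

## 2. Conventions

Let $G$ be a group of automorphisms of $R$ acting freely on objects. A linear functor $\pi:R\to\bar R$ between locally bounded categories is a *Galois covering with group $G$* if:

- $\pi g=\pi$ for all $g\in G$;
- $\pi$ induces a bijection from the $G$-orbits of objects to the objects of $\bar R$;
- $\pi$ induces isomorphisms $\bigoplus_g R(gx,y)\to\bar R(\pi x,\pi y)$.

In particular, the morphisms $\pi\alpha$ span all morphisms of $\bar R$. The *pull-up* of an $\bar R$-module $M$ is $\pi^*M=M\circ\pi$. The *push-down* [BG] of $X\in\operatorname{mod}R$ is given by
$$(\pi_*X)(\pi x)=\bigoplus_{g\in G}X(gx),\qquad (\pi_*X)(\pi\alpha)=\bigoplus_{g\in G}X(g\alpha).$$
It has the same total dimension as $X$. With the notation $X^g=X\circ g$, the definition says that
$$\pi^*\pi_*X=\bigoplus_{g\in G}X^g. \tag{2.1}$$
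We write $\operatorname{supp}X=\{x: X(x)\neq0\}$.

Finite-dimensional indecomposables have local endomorphism algebras. We use the following standard consequence [ASS, Appendix A.3].

**(K)** An endomorphism of a finite direct sum of pairwise non-isomorphic finite-dimensional indecomposables is invertible if its diagonal entries are identities. Indeed, its off-diagonal part lies in the radical.

We also use the following reformulation of local boundedness.

**(L)** Let $\mathcal X\subseteq\operatorname{mod}R$ be closed under finite sums and summands, and contain all $R(-,x)$. Then $\mathcal X$ is locally bounded if and only if every $\operatorname{ind}_x\mathcal X$ is finite.

For "only if", use $\operatorname{Hom}(R(-,x),X)=X(x)$. For "if", note that two modules joined by a nonzero map have intersecting supports.

## 3. Proof of Theorem B

**Lemma 1.** *Let $\pi$ be as in Theorem B, and let $X\in\operatorname{mod}R$ and $M\in\operatorname{mod}\bar R$ be indecomposable. If $X$ is a direct summand of $\pi^*M$, then $\pi_*X\cong M$.*

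*Proof.* The modules $X^g$ are pairwise non-isomorphic, because their supports are distinct. Indeed, if $g$ preserves the finite nonempty set $\operatorname{supp}X$, then a positive power of $g$ fixes an object. As the action is free and $G$ is torsion-free, $g=1$.

Choose $i:X\to\pi^*M$ and $p:\pi^*M\to X$ with $pi=1$. Define $u:\pi_*X\to M$ and $v:M\to\pi_*X$ at the object $\pi x$ by
$$u\big((\xi_g)_g\big)=\sum_g i_{gx}(\xi_g),\qquad v(m)=\big(p_{gx}(m)\big)_g .$$
The second family has finitely many nonzero terms because $\operatorname{supp}X$ is finite. By naturality of $i$ and $p$, both maps commute with every $\pi\alpha$, so they are homomorphisms.

Under (2.1), $\pi^*(vu)$ is a $G\times G$ matrix of homomorphisms $X^g\to X^h$, given at $x$ by $p_{hx}i_{gx}$. Its diagonal entries are identities. By (K), every finite principal submatrix is invertible. Every vector has only finitely many nonzero components, so $vu$ is injective.

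Since $\pi_*X$ is finite-dimensional, $vu$ is invertible. Thus $\pi_*X$ is a nonzero summand of the indecomposable module $M$. ∎

**Lemma 2.** *Let $V$ be an $R$-module with finite-dimensional values, and suppose $V(x)\neq0$. Suppose that a finite set $D\ni x$ contains the support of every finite-dimensional indecomposable submodule $X\subseteq V$ with $X(x)\neq0$. Then some such $X$ is a direct summand of $V$.*

*Proof.* The set
$$C=\{y: R(z,y)\neq0\text{ for some }z\in D\}$$
is finite and contains $D$. Let $W\subseteq V$ be the submodule generated by the spaces $V(y)$ with $y\in C$. It is finite-dimensional because $R$ is locally bounded, and $W(y)=V(y)$ for $y\in C$.

Choose an indecomposable summand $X$ of $W$ with $X(x)\ne0$, and a projection $p:W\to X$. Then $\operatorname{supp}X\subseteq D$. Define $q_y:V(y)\to X(y)$ to be $p_y$ for $y\in C$, and zero otherwise. For each nonzero $\alpha:z\to y$ we have
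$$q_z\,V(\alpha)=X(\alpha)\,q_y\ :\ V(y)\to X(z).$$
Indeed, if $z\notin D$, the target is zero. If $z\in D$, then $y,z\in C$, and the equation is the naturality of $p$. So $q:V\to X$ is a homomorphism, and it is the identity on $X$. ∎

*Proof of Theorem B.* Let $X\in\operatorname{ind}_x\mathcal X$, and decompose $\pi_*X=M_1\oplus\dots\oplus M_r$ into indecomposables. By (2.1), $1_X$ is a sum of $r$ endomorphisms, the $j$-th factoring through $\pi^*M_j$. As $\operatorname{End}X$ is local, one of them is invertible, so $X$ is a summand of some $\pi^*M_j$. By Lemma 1, $\pi_*X\cong M_j$ is indecomposable. By (a), it belongs to $\operatorname{ind}_{\pi x}\mathcal Y$.

Suppose that $Y\in\operatorname{ind}_x\mathcal X$ and $\pi_*Y\cong\pi_*X$. By (2.1), $Y$ is a summand of $\bigoplus_gX^g$. Being finite-dimensional, it is a summand of a finite subsum, so $Y\cong X^g$ for some $g$. Now $Y(x)\neq0$ forces $gx\in\operatorname{supp}X$. Since the action is free, this leaves finitely many $g$. So the fibres are finite.

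Finally, suppose that $\operatorname{ind}_x\mathcal X$ is finite, and let $M\in\operatorname{ind}_{\pi x}\mathcal Y$. Let $D$ be the union of $\{x\}$ and the supports of the members of $\operatorname{ind}_x\mathcal X$. By (b), Lemma 2 applies to $V=\pi^*M$ and gives a summand $X\in\operatorname{ind}_x\mathcal X$. By Lemma 1, $M\cong\pi_*X$. ∎

## 4. Proof of Theorem A

### Parts (1) and (2)

Let $R$ be the triangular matrix category of $\mathcal A$. Its objects are the pairs $(a,i)$ with $a\in\mathcal A$ and $i\in\{0,1\}$. The space $R((a,i),(b,j))$ is $\mathcal A(a,b)$ if $i\le j$, and zero otherwise. Then $R$ is locally bounded. An $R$-module is a morphism $X_1\to X_0$ of $\mathcal A$-modules, so $\operatorname{mod}R=\mathrm H(\operatorname{mod}\mathcal A)$.

Define $\bar R$ from $\mathcal B$ in the same way. Then $\pi(a,i)=(Fa,i)$ is a Galois covering with group $G$. The functors $\pi_*$ and $\pi^*$ apply $F_*$ and $F^*$ to the given morphism.

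For (1), let $\mathcal X$ and $\mathcal Y$ consist of all finite-dimensional modules. Conditions (a) and (b) are then trivial.

For (2), let $\mathcal X$ and $\mathcal Y$ consist of the monomorphisms. Condition (a) holds because a direct sum of injective linear maps is injective. Condition (b) holds because a restriction of an injective linear map is injective.

In both cases $\mathcal X$ contains the representable $R$-modules, which are $0\to\mathcal A(-,a)$ and $\mathcal A(-,a)\xrightarrow{1}\mathcal A(-,a)$. By (L), Theorem B and the finiteness of $\bar R$,
$$\mathcal X\text{ is locally bounded}\iff\text{all }\operatorname{ind}_x\mathcal X\text{ are finite}\iff\text{all }\operatorname{ind}_{\pi x}\mathcal Y\text{ are finite}\iff\mathcal Y\text{ is of finite type}.$$
This proves (1) and (2), and hence [HM, Theorem 1.1]. ∎

### Part (3)

This part is a translation through the comparison functors of [AR] and [Haf]. We verify the properties we need.

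Let $\mathcal C$ be $\operatorname{mod}\mathcal A$ or $\operatorname{mod}\mathcal B$. The functor
$$\Theta:\mathrm H(\mathcal C)\to\operatorname{fp}(\mathcal C),\qquad f\mapsto\operatorname{Coker}\mathcal C(-,f),$$
is dense by definition, and full because representable functors are projective. It kills exactly the split epimorphisms. The indecomposable ones are $Z\to0$ and $Z\xrightarrow{1}Z$, with $Z$ indecomposable.

The functor $\Theta(f)$ vanishes on projectives if and only if $f$ is an epimorphism. The functors arising in this way are exactly the objects of $\operatorname{fp}(\underline{\mathcal C})$. Indeed, for an epimorphism $f$ we have $\Theta(f)=\operatorname{Coker}\underline{\mathcal C}(-,f)$. Conversely, $\underline{\mathcal C}(-,Z)=\Theta(P\twoheadrightarrow Z)$ with $P$ projective, and finitely presented functors are closed under cokernels.

Taking cokernels is an equivalence from monomorphisms to epimorphisms. Composing it with $\Theta$ therefore gives a full, dense functor $\mathrm S(\mathcal C)\to\operatorname{fp}(\underline{\mathcal C})$.

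In either case we have a full, dense additive functor $\Phi:\mathcal X\to\mathcal F$ that kills exactly two indecomposables for each indecomposable of $\mathcal C$. It induces a bijection between the remaining indecomposables and those of $\mathcal F$. Indeed, $\operatorname{End}\Phi X$ is a quotient of the local algebra $\operatorname{End}X$, so it is zero or local. Moreover, mutually inverse isomorphisms between nonzero $\Phi X$ and $\Phi Y$ lift to maps whose composites are not nilpotent, and hence are invertible.

Over $\mathcal B$, only finitely many indecomposables are killed. So $\mathcal X$ is of finite type if and only if $\mathcal F$ is.

Over $\mathcal A$, local boundedness passes from $\mathcal X$ to $\mathcal F$ by fullness. Conversely, suppose that $\mathcal F$ is locally bounded. Theorem B, applied to $F$ and all finite-dimensional modules, shows that each $\operatorname{ind}_a(\operatorname{mod}\mathcal A)$ is finite. There are finitely many orbits of objects $a$, and hence finitely many $G$-orbits of indecomposable $\mathcal A$-modules.

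Thus $\mathcal F$ has finitely many orbits of indecomposable representable functors. By Yoneda's lemma, every indecomposable of $\mathcal F$ receives a nonzero map from one of these. Local boundedness now shows that $\mathcal F$ has finitely many orbits of indecomposables. So does $\mathcal X$, because $\Phi$ commutes with $G$ and the killed indecomposables form finitely many orbits. By freeness of the action, each orbit meets $\operatorname{ind}_x\mathcal X$ in a finite set. Hence $\mathcal X$ is locally bounded by (L). ∎

## 5. The application to selfinjective algebras

Now let $k$ be algebraically closed. For a representation-finite algebra $\Lambda$, the *stable Auslander algebra* $\Gamma(\Lambda)$ is the stable endomorphism algebra of the sum of the indecomposable modules. Thus $\operatorname{mod}\Gamma(\Lambda)\simeq\operatorname{fp}(\underline{\operatorname{mod}}\,\Lambda)$.

Let $B$ be a tilted algebra of Dynkin type $\Delta$, with repetitive category $\widehat B$. Let $G$ be an infinite cyclic group of automorphisms of $\widehat B$, acting freely on objects with finitely many orbits. Then $\Lambda=\widehat B/G$ is representation-finite and selfinjective of Dynkin type $\Delta$.

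In characteristic different from $2$, which is the setting of [HM, Section 7], every basic, connected, non-simple, representation-finite selfinjective algebra has this form; see [S, Section 3]. For the nonstandard algebras in characteristic $2$, see [Hi].

**Theorem C** ([HM, Proposition 7.2 and Theorem 7.8]). *For $\Lambda=\widehat B/G$ as above, the following are equivalent.*

1. *$\mathrm S(\operatorname{mod}\Lambda)$ is of finite type.*
2. *$\mathrm S(\operatorname{mod}\widehat B)$ is locally bounded.*
3. *$\Gamma(\Lambda)$ is representation-finite.*
4. *$D^b(\operatorname{mod}\Gamma(k\Delta))$ is locally bounded.*
5. *$\Delta$ has type $\mathbb A_n$ with $n\le4$.*

We use the following general results.

- **Happel [Hap].** A tilting module induces a derived equivalence, and $\underline{\operatorname{mod}}\,\widehat B\simeq D^b(\operatorname{mod}B)\simeq D^b(\operatorname{mod}k\Delta)$. For a Dynkin quiver $\Delta$, the indecomposables of $D^b(\operatorname{mod}k\Delta)$ form the mesh category $k(\mathbb Z\Delta)$, which is locally bounded.
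- **Iyama–Oppermann [IO].** For a Dynkin quiver $\Delta$, the stable category of $\operatorname{fp}(D^b(\operatorname{mod}k\Delta))$ is equivalent to $D^b(\operatorname{mod}\Gamma(k\Delta))$.

The proof in [HM] also uses the equivalences of Happel and Iyama–Oppermann, but takes the bound $n\le4$ from the Ringel–Schmidmeier classification [RS]. We obtain the bound from two explicit families and one tilting module. The $\mathbb A_5$ family and the link between $\mathbb A_4$ and $\mathbb D_6$ are familiar from preprojective algebras [GLS].

*Proof.* **Step 1: reduction to the mesh category.** Put $R=k(\mathbb Z\Delta)$, so that $\operatorname{fp}(\underline{\operatorname{mod}}\,\widehat B)\simeq\operatorname{mod}R$. By Theorem A, each of (1), (2) and (3) is equivalent to
$$\operatorname{mod}R\text{ is locally bounded.}\tag{$*$}$$
By [IO], condition (4) says that $\underline{\operatorname{mod}}\,R$ is locally bounded. This follows from $(*)$.

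Conversely, assume (4), and let $X$ be a non-projective indecomposable $R$-module with $X(x)\neq0$. Its projective cover has a summand $R(-,y)$ with $R(x,y)\neq0$. So $X$ maps onto the simple top $S_y$ of $R(-,y)$. This map is stably nonzero, since otherwise it would lift to a surjection $X\to R(-,y)$, which would split.

There are finitely many such $y$ and, by (4), finitely many $X$ for each. Also, only finitely many indecomposable projectives are nonzero at $x$. So $(*)$ holds by (L).

It remains to prove that $(*)$ is equivalent to (5). Colour the vertices of the tree $\Delta$ alternately even and odd. The objects of $R$ are the pairs $(i,t)$, where $t\in\mathbb Z$ has the colour of $i$. There is an arrow $(i,t)\to(j,t+1)$ whenever $i$ and $j$ are adjacent. The relations say that the paths from $(i,t)$ to $(i,t+2)$ sum to zero.

Hence $(*)$ does not depend on the orientation of $\Delta$. It passes to subdiagrams, by extending modules by zero. Every Dynkin diagram other than $\mathbb A_1,\dots,\mathbb A_4$ contains $\mathbb D_4$ or $\mathbb A_5$. So it suffices to consider $\mathbb D_4$, $\mathbb A_5$ and $\mathbb A_4$.

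**Step 2: $(*)$ fails for $\mathbb D_4$ and $\mathbb A_5$.** The map $t\mapsto-t$ identifies $R$ with its opposite, so we may use covariant representations. Let $\lambda\in k$. All spaces not mentioned below are zero.

For $\mathbb D_4$, with centre $0$ and leaves $1,2,3$, put $k$ at $(0,0)$, $(1,1)$, $(2,1)$, $(3,1)$ and $(0,2)$. Let the three arrows leaving $(0,0)$ act by $1,1,1$. Let the three arrows entering $(0,2)$ act by $1,\lambda,-1-\lambda$.

For $\mathbb A_5$, with consecutive vertices $1,\dots,5$, put $k^2$ at $(3,1)$ and $k$ at the six other objects below, with maps
$$(2,0)\xrightarrow{\ e_1\ }(3,1)\xrightarrow{[1\ \,1]}(2,2),\qquad (2,0)\xrightarrow{\ 1\ }(1,1)\xrightarrow{-1}(2,2),$$
$$(4,0)\xrightarrow{\ e_2\ }(3,1)\xrightarrow{[\lambda\ \,1]}(4,2),\qquad (4,0)\xrightarrow{\ 1\ }(5,1)\xrightarrow{-1}(4,2).$$
A morphism between two members of this family preserves the three lines $ke_1$, $ke_2$ and $\ker[1\ \,1]$, so it is scalar on $k^2$.

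Both families satisfy the relations. In both, following the arrows shows that a morphism between two members is the same scalar at every object. It can be nonzero only if the parameters agree. We obtain infinitely many indecomposables with the same support, so $(*)$ fails by (L).

**Step 3: $(*)$ holds for $\mathbb A_4$.** By Step 1 it suffices to prove (4) for the orientation $1\to2\leftarrow3\to4$. The non-projective indecomposable representations are the intervals
$$a=[2,3],\quad b=[1,4],\quad c=[1,3],\quad d=[3,4],\quad e=[1,1],\quad f=[3,3].$$
Thus $\Gamma=\Gamma(k\Delta)$, viewed as a category, is given by the arrows
$$a\to c,\quad b\to c,\quad b\to d,\quad c\to e,\quad c\to f,\quad d\to f$$
and two relations: the path $a\to c\to e$ is zero, and the two paths from $b$ to $f$ are equal.

Put $P_x=\Gamma(-,x)$, $U=\operatorname{rad}P_e$ and $V=\operatorname{rad}P_f$. Let $T$ be the direct sum of the following six modules.

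| module | $P_c$ | $P_d$ | $P_e$ | $P_f$ | $U$ | $V$ |
|---|---|---|---|---|---|---|
| support | $a,b,c$ | $b,d$ | $b,c,e$ | $a,b,c,d,f$ | $b,c$ | $a,b,c,d$ |

Each is one-dimensional at every object of its support, and all arrows within the support act invertibly. There are exact sequences
$$0\to P_a\to P_c\to U\to0,\qquad 0\to P_b\to P_c\oplus P_d\to V\to0 .$$
For each of the six modules $N$, the table shows that the induced maps
$$N(c)\to N(a),\qquad N(c)\oplus N(d)\to N(b)$$
are onto. Hence $\operatorname{Ext}^1(T,T)=0$. The two sequences also show that $T$ has projective dimension at most one, and that $\Gamma$ has a two-term coresolution in $\operatorname{add}T$. So $T$ is a tilting module.

The kernels of the two induced maps are $\operatorname{Hom}(U,N)$ and $\operatorname{Hom}(V,N)$, while $\operatorname{Hom}(P_x,N)=N(x)$. Reading these spaces from the table, we find that $\operatorname{End}T$ has as a basis the paths of the quiver
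$$\begin{array}{ccccccccc}
P_e&\leftarrow&U&\leftarrow&P_c&\to&V&\to&P_f\\
&&&&&&\uparrow&&\\
&&&&&&P_d&&
\end{array}$$
This is a quiver $Q$ of type $\mathbb D_6$. Therefore $D^b(\operatorname{mod}\Gamma)\simeq D^b(\operatorname{mod}kQ)$, which is locally bounded. ∎
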